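\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\ep}{\epsilon}
\newcommand{\dG}{\partial\Gamma}
\newcommand{\cn}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}

\title[Linear independence of marked length spectra]{Linear independence of marked length spectra\\ and Benoist's theorem in variable curvature}
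\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the marked length spectra of finitely many closed, strictly $1/4$-pinched negatively curved manifolds with the same fundamental group are linearly independent as soon as no two of them are proportional. The dimension and the number of manifolds are arbitrary, and pinching can be replaced by bunching of the geodesic flows.

This extends Benoist's non-empty interior theorem for limit cones to variable curvature, where no algebraic group is available. It follows that the translation cone and the joint translation spectrum of such manifolds have non-empty interior, that their Manhattan manifold is strictly convex, and that their length vectors generate a dense subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a Zariski dense subgroup of a real semisimple Lie group. Benoist proved that the closed cone spanned by the Jordan projections of its elements is convex with non-empty interior \cite{Ben97}, and that these projections generate a dense subgroup of the Cartan subspace \cite{Ben00}. For products of simple groups of rank one this has a striking meaning. By Goursat's lemma, a product of Zariski dense representations is Zariski dense unless two of the factors are equivalent. So the length functions of \emph{pairwise} inequivalent representations are \emph{linearly} independent.

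Cantrell, Reyes and Sert \cite{CRS} introduced a geometric version of the limit cone, the \emph{translation cone}, for any finite family of metrics on a hyperbolic group. They also defined the joint translation spectrum and the Manhattan manifold of such a family. They showed that these objects are non-degenerate when the metrics are \emph{independent}, meaning that no non-trivial linear combination of them is bounded. In their results independence is a hypothesis, whereas in Benoist's theorem it is the conclusion. For two metrics it just says that they are not roughly similar. For three or more it does not follow from pairwise independence, already for metric trees (see Section~\ref{sec.ex}).

The purpose of this article is to prove independence for the basic non-algebraic examples: Riemannian metrics of variable negative curvature on closed manifolds.

\subsection{Linear independence}
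By a \emph{marked manifold} we mean a closed connected $C^\infty$ Riemannian manifold $M$ of negative sectional curvature together with an isomorphism from a fixed group $\G$ onto $\pi_1(M)$. Its \emph{marked length spectrum} is the function $\ell_M:\G\to\R$ that assigns to $\g$ the length of the corresponding closed geodesic. We write $\phi_t$ for the geodesic flow and $E^s,E^u$ for its strong stable and unstable bundles.

\begin{definition}\label{def.bunched}
We say that $M$ is \emph{bunched} if there are $C,\delta>0$ such that
\[
\|D\phi_t|_{E^u(v)}\|\cdot\|(D\phi_t|_{E^u(v)})^{-1}\|^2\le Ce^{-\delta t}\quad\text{for all } v\in SM \text{ and } t\ge0.
\]
\end{definition}

This holds for every negatively curved surface. It holds in any dimension if $M$ is \emph{strictly $1/4$-pinched}, that is, if its curvatures lie in $[-b^2,-a^2]$ with $0<a\le b<2a$. Our main result is the following.

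\begin{theorem}[Linear independence]\label{thm.main}
Let $M_1,\dots,M_k$ be bunched marked manifolds. If no two of $\ell_{M_1},\dots,\ell_{M_k}$ are proportional, then these functions are linearly independent over $\R$.
\end{theorem}

The manifolds need not be diffeomorphic, and the metrics need not be generic or close to each other.

The Burns--Katok conjecture \cite{BK} predicts that two marked length spectra are proportional only when the manifolds are homothetic by a map respecting the markings. This is known for surfaces \cite{Croke,Otal90}, within a conformal class \cite{Katok}, when one manifold is locally symmetric \cite{BCG,Ham99}, and locally \cite{GL}. Theorem~\ref{thm.main} does not address that conjecture. It shows that every linear relation between bunched length spectra is a consequence of relations with two terms.

\subsection{Translation cones and Manhattan manifolds}
Write $\ell_i=\ell_{M_i}$ and $\mathbf\Lambda=(\ell_1,\dots,\ell_k):\G\to\R^k$. The translation cone is the closure of $\R_{\ge0}\,\mathbf\Lambda(\G)$. Both of Benoist's theorems now carry over.

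\begin{corollary}[Benoist's theorem in variable curvature]\label{cor.benoist}
Under the assumptions of Theorem~\ref{thm.main}:
\begin{enumerate}
\item the translation cone has non-empty interior in $\R^k$;
\item $\mathbf\Lambda(\G)$ generates a dense subgroup of $\R^k$; and,
\item $\ell_1,\dots,\ell_k$ satisfy no non-zero polynomial relation.
\end{enumerate}
\end{corollary}

Let $d_i$ be the metric on $\G$ given by an orbit in the universal cover of $M_i$, and put $\mathbf D=(d_1,\dots,d_{k-1})$. The joint translation spectrum $\mathcal J_{d_k}(\mathbf D)$ is the closure of the set of vectors $(\ell_1(\g),\dots,\ell_{k-1}(\g))/\ell_k(\g)$ with $\g\neq1$. The Manhattan manifold is the graph of the function $\theta_{\mathbf D/d_k}$ that sends $\mathbf v\in\R^{k-1}$ to the critical exponent in $s$ of $\sum_{g\in\G}\exp(-\sum_{i<k}v_id_i(1,g)-sd_k(1,g))$.

\begin{corollary}\label{cor.manhattan}
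Under the assumptions of Theorem~\ref{thm.main}, with $k\ge2$, the set $\mathcal J_{d_k}(\mathbf D)$ has non-empty interior, $\theta_{\mathbf D/d_k}$ is strictly convex, and $-\nabla\theta_{\mathbf D/d_k}$ is a homeomorphism from $\R^{k-1}$ onto the interior of $\mathcal J_{d_k}(\mathbf D)$.
\end{corollary}

The theorem also restricts how Riemannian metrics sit in the space of metric structures on $\G$. A $k$-dimensional space of functions on $\G$ contains at most $k$ bunched marked length spectra up to scale. In particular, the Manhattan geodesic \cite{CR} through two bunched Riemannian structures never meets a third one.

\subsection{Method and earlier work}
For surfaces, Theorem~\ref{thm.main} follows quickly from the ergodicity of Liouville currents (Section~\ref{sec.ex}). In higher dimensions cross ratios are no longer measures, and we know of no earlier result for three or more arbitrary metrics of variable curvature. The closest work concerns two flows. Hamenst\"adt classified the exact invariant $2$-forms when the Anosov splitting is $C^1$ \cite{Ham95}. Gogolev and Rodriguez Hertz used matching functions to show that conjugacies between bunched contact Anosov flows are differentiable \cite{GRH}. A matching function is a function that is differentiable for two flows at once. A relation with three or more terms does not directly produce one, and this is the main difficulty.

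Our proof has three steps.
\begin{enumerate}
\item Each bunched manifold puts an affine structure on the complement of every point of $\dG$. We show that the cross ratio is bilinear in the affine coordinates, up to an error of second order.
\item Expanding along one closed geodesic turns a relation between lengths into a relation between affine coordinates. These coordinates form modules over an algebra of holonomies, and a Goursat argument shows that several of the flows have isomorphic derivative cocycles.
\item Those flows share the cross ratio of the unstable Jacobian. If there are at least three of them, this cross ratio has three incompatible first-order expansions. If there are two, their length spectra are proportional.
\end{enumerate}

Several ingredients have known antecedents. The affine structures come from non-stationary linearization \cite{GK,Sad} and correspond to Kanai's connection \cite{Kanai}. The link between cross ratios and the symplectic form goes back to Otal and Hamenst\"adt \cite{Otal92,Ham99}. Lemma~\ref{lem.irr} is an easy case of Foulon's theorem on foliations of spheres \cite{Foulon}. The use of the Jacobian in the last step is in the spirit of the cocycle of Hurder and Katok \cite{HK}.

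Bunching is used throughout, and we do not prove the theorem for all negatively curved metrics.

\subsection*{Organization of the paper}
Section~\ref{sec.pre} recalls cross ratios and linearization. The expansions of the two cross ratios are proved in Section~\ref{sec.exp}, and the irreducibility of the holonomies in Section~\ref{sec.irr}. We prove Theorem~\ref{thm.main} and its corollaries in Section~\ref{sec.proof}. Section~\ref{sec.ex} gives examples and Section~\ref{sec.q} lists some questions.

\section{Preliminaries}\label{sec.pre}

Until Section~\ref{sec.proof} we fix one bunched marked manifold $M=\G\backslash X$, of dimension $m+1\ge2$, and a base point $o\in X$.

\subsection{The boundary and the geodesic flow}
The ideal boundary of $X$ is the Gromov boundary $\dG$, a sphere of dimension $m$ on which $\G$ acts minimally. Each $\g\ne1$ has an attracting point $\g^+$ and a repelling point $\g^-$, and the pairs $(\g^-,\g^+)$ are dense in $\dG\times\dG$. No $g\in\G$ maps $\g^-$ to $\g^+$, since it would reverse the axis of $\g$ and fix a point of $X$.

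Let $\pi:SX\to X$ be the projection, $v^\pm\in\dG$ the endpoints of the geodesic through $v$, and $W^s(v),W^u(v)$ the strong leaves. For $\xi\in\dG$ let $v_\xi$ be the unit vector field on $X$ pointing away from $\xi$. Let $b_\xi$ be the Busemann function, so $\nabla b_\xi=v_\xi$. By the stable manifold theorem $v_\xi$ is smooth, and its derivatives of each order are bounded and continuous on $\dG\times X$.

We write $A\lesssim A'$ for $A\le CA'$, and $A\asymp A'$ when also $A'\lesssim A$. The letter $c$ denotes a positive constant. The letter $\ep$ denotes an arbitrarily small positive number which may change from line to line, and constants may depend on it.

\subsection{Cross ratios}
A \emph{cycle} is a finitely supported signed measure $\mu$ on $\dG$ of total mass zero. We write $\|\mu\|$ for its total variation.

Let $f$ be a H\"older function on $SM$. Let $\per_f(\g)$ be its integral over the closed geodesic of $\g$, and $\int_p^qf$ its integral along the geodesic segment from $p$ to $q$ in $X$. Put
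\[
h^f_\xi(q)=\lim_{p\to\xi}\Big(\int_p^qf-\int_p^of\Big),\qquad h^f_\mu=\int h^f_\xi\,d\mu(\xi).
\]
We recall some standard facts; see \cite{Otal92,Ham97} and \cite[Chapter 3]{PPS}. We have $\la v_\xi,\nabla h^f_\xi\ra=f(v_\xi)$. For some $\alpha>0$,
\begin{equation}\label{eq.holder}
\text{the oscillation of } h^f_\xi-h^f_{\xi'} \text{ on } B(q,1) \text{ is } O(|v_\xi(q)-v_{\xi'}(q)|^\alpha).
\end{equation}
For a cycle $\mu$, the function $h^f_\mu$ extends continuously to $\dG\setminus\supp\mu$. The \emph{cross ratio} of two cycles with disjoint supports is
\[
B^f(\mu,\nu)=\int h^f_\mu\,d\nu.
\]
It is bilinear, $\G$-invariant and continuous in the positions of the atoms. It is tied to the periods by the identities
\begin{align}
B^f(\delta_{a^-}-\delta_{b^-},\delta_{b^+}-\delta_{a^+})&=\lim_{n\to\infty}\big(\per_f(a^nb^n)-\per_f(a^n)-\per_f(b^n)\big),\label{eq.cr1}\\
B^f(\delta_{\g^-}-\delta_{\g^+},\delta_{\g\eta}-\delta_\eta)&=\per_f(\g)+\per_f(\g^{-1}),\label{eq.cr2}
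\end{align}
valid when $a^\pm,b^\pm$ are distinct and $\eta\ne\g^\pm$.

By \eqref{eq.cr1} and density, $B^f$ is determined linearly by $\per_f$, even when we compare functions on different marked manifolds. If $\per_f(\g)=\per_f(\g^{-1})$ for all $\g$, then $B^f(\mu,\nu)=B^f(\nu,\mu)$.

We use two choices of $f$. For $f=1$ we get $h^f_\xi=b_\xi$ and periods $\ell=\ell_M$, and we write $B$ for the cross ratio. Explicitly,
\begin{equation}\label{eq.Bmin}
B(\mu,\nu)=\iint\min_X(b_\xi+b_\eta)\,d\mu(\xi)\,d\nu(\eta).
\end{equation}
The second choice is the unstable Jacobian $J(v)=\Delta b_{v^-}(\pi v)$, for which we write $h_\xi=h^J_\xi$. Then
\begin{equation}\label{eq.transJ}
\la v_\xi,\nabla h_\xi\ra=\Delta b_\xi.
\end{equation}
All derivatives of $\nabla h_\xi$ are bounded uniformly in $\xi$. This follows by differentiating the defining integral, because $\Delta b_\xi$ has bounded derivatives and the backward flow contracts horospheres exponentially in every $C^r$ norm. The period $\per_J(\g)$ is the logarithm of the Jacobian of the Poincar\'e map on $E^u$. It is positive, and equals $\per_J(\g^{-1})$ because the Poincar\'e map is symplectic. So $B$ and $B^J$ are both symmetric.

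\begin{lemma}\label{lem.locconst}
Let $\beta$ be a linear combination of cross ratios of the types $B$ and $B^J$, possibly of several marked manifolds. Let $\rho$ be the same combination of their periods. Suppose that for all $\g\ne1$ and $\eta\ne\g^\pm$ we have $\beta(\delta_{\g^-}-\delta_{\g^+},\delta_{\eta'}-\delta_\eta)=0$ for $\eta'$ near $\eta$. Then $\rho=0$.
\end{lemma}

\begin{proof}
The points $\eta$ and $\g^2\eta$ lie in the same component of $\dG\setminus\{\g^\pm\}$. Applying \eqref{eq.cr2} to $\g^2$ gives $4\rho(\g)=0$.
\end{proof}

\subsection{Gauges}
It is convenient to express bunching through a multiplicative cocycle. A \emph{gauge} is a function $\sigma(v,t)=\exp(-\int_0^t\chi(\phi_sv)\,ds)$, with $\chi>0$ continuous on $SM$, such that for some $\kappa\in[1,2)$ and all $t\ge0$,
\begin{equation}\label{eq.gauge}
\sigma(v,t)^{-1}|z|\lesssim|D\phi_tz|\lesssim\sigma(v,t)^{-\kappa}|z|\qquad\text{for } z\in E^u(v).
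\end{equation}
The symplectic form pairs $E^s$ with $E^u$ invariantly, so \eqref{eq.gauge} is equivalent to
\[
\sigma(v,t)^\kappa|w|\lesssim|D\phi_tw|\lesssim\sigma(v,t)|w|\qquad\text{for } w\in E^s(v).
\]
In particular $v\mapsto\chi(-v)$ also defines a gauge.

\begin{lemma}\label{lem.gauge}
Gauges exist. Moreover, let $v$ be tangent to the axis of $\g$, and let $\lambda$ be the spectral radius of the inverse of the Poincar\'e map on $E^u(v)$. For any $\lambda'>\lambda$ there is a gauge with $\sigma(v,\ell(\g))<\lambda'$.
\end{lemma}

\begin{proof}
Put $\chi_N(v)=-\frac1N\log\|(D\phi_N|_{E^u(v)})^{-1}\|$, which is positive for large $N$. Cut $[0,t]$ into intervals of length $N$, use submultiplicativity, and average over the position of the first cut. This gives the first inequality in \eqref{eq.gauge}. In the same way,
\[
\log\|D\phi_t|_{E^u(v)}\|\le\int_0^t\tfrac1N\log\|D\phi_N|_{E^u(\phi_sv)}\|\,ds+O(1).
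\]
For large $N$, bunching bounds the integrand by $2\chi_N-\delta/2$. This is at most $\kappa\chi_N$ for some $\kappa<2$, because $\chi_N$ is bounded. Finally, $\chi_N\to-\log\lambda/\ell(\g)$ uniformly on the axis of $\g$ as $N\to\infty$.
\end{proof}

\subsection{Affine structures on the boundary}
We use the following form of non-stationary linearization \cite{GK,Sad,KS}; see also \cite[Section 2]{GRH}.

\begin{theorem}\label{thm.lin}
If $M$ is bunched, there is a $\G$-equivariant family of $C^\infty$ diffeomorphisms $H_v:E^u(v)\to W^u(v)$, $v\in SX$, depending continuously on $v$ in the $C^\infty$ topology on compact sets, such that:
\begin{enumerate}
\item $H_v(0)=v$ and $DH_v(0)=\mathrm{id}$;
\item $\phi_t\circ H_v=H_{\phi_tv}\circ D\phi_t$ for all $t$; and,
\item $H_w^{-1}\circ H_v$ is affine whenever $w\in W^u(v)$.
\end{enumerate}
\end{theorem}

Let $z_v:\dG\setminus\{v^-\}\to E^u(v)$ be the homeomorphism defined by $H_v(z_v(\eta))^+=\eta$. By (2) and (3), the charts $z_v$ with $v^-=\xi$ define one affine structure on
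\[
\A(\xi):=\dG\setminus\{\xi\}.
\]
Let $V(\xi)$ be its vector space of translations, which is identified with $E^u(v)$ for each such $v$. These spaces form a continuous $\G$-equivariant vector bundle $V$ of rank $m$ over $\dG$, on which we fix a continuous norm. A cycle $\nu$ supported in $\A(\xi)$ defines a vector
\[
x^\xi(\nu)=\int z_v\,d\nu\in V(\xi).
\]
It is linear in $\nu$, equivariant, and continuous in $\xi$ and in the atoms of $\nu$.

An element $\g\ne1$ acts on $V(\g^-)$ as the inverse of its Poincar\'e map on $E^u$. Hence
\begin{equation}\label{eq.perJ}
\per_J(\g)=-\log|\det(\g|_{V(\g^-)})|.
\end{equation}

\section{First-order expansions of cross ratios}\label{sec.exp}

Fix a gauge $\sigma$ and a vector $v\in SX$, and write $\xi_0=v^-$, $\eta_0=v^+$ and $\sigma(t)=\sigma(v,t)$. All constants in this section are independent of $v$ unless we say otherwise.

\subsection{A transport lemma}
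For $z\in E^u(v)$ put
\[
Q_t(z)=\pi\phi_tH_v(z)=\pi H_{\phi_tv}(D\phi_tz),\qquad |z|_t=|D\phi_tz|.
\]
The curves $t\mapsto Q_t(z)$ are the geodesics issued from $\xi_0$, and we write $Q_\infty(z)\in\dG$ for their other endpoints. For $0\le s\le t$, \eqref{eq.gauge} reads
\begin{equation}\label{eq.z}
|z|_s\lesssim\frac{\sigma(t)}{\sigma(s)}\,|z|_t,\qquad |z|_t\lesssim\Big(\frac{\sigma(s)}{\sigma(t)}\Big)^{\kappa}|z|_s.
\end{equation}
Consider the regions
\[
\Omega_t(R)=\{Q_s(z):|z|_t\le R,\ s\ge t-R\}.
\]
The $1$-neighbourhood of $\Omega_t(R)$ lies in $\Omega_t(R')$ for some $R'=R'(R)$.

Let $F$ be a smooth tensor field on $X$ whose derivatives of all orders are bounded. We say that $F$ \emph{decays} if $|F(Q_s(z))|\lesssim e^{-cs}$ on $\Omega_t(R)$. We say that $F$ has \emph{order $a$} if it decays and $|F|\lesssim\sigma(t)^{a-\ep}$ on $\Omega_t(R)$. These bounds are required for every $R$ and $\ep$ and for all $t\ge t_0(R)$, with constants independent of $t$.

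We use the usual interpolation inequality: if a field with bounded derivatives is $O(A)$ on a unit ball, where $A\le1$, then each of its derivatives is $O(A^{1-\ep})$ at the centre. So the derivatives of a field of order $a$ have order $a$. Taking a weighted geometric mean of the two defining bounds gives
\begin{equation}\label{eq.order}
|\nabla^rF(Q_s(z))|\lesssim\sigma(t)^{a-\ep}e^{-c_\ep s}\quad\text{on }\Omega_t(R),\text{ for some }c_\ep>0.
\end{equation}
Orders add under products.

\begin{lemma}\label{lem.angle}
Suppose that $|z_{-v}(\xi)|\le R_0$. Then $v_\xi-v_{\xi_0}$ has order $1$ and $\nabla h_\xi-\nabla h_{\xi_0}$ decays, uniformly in $\xi$.
\end{lemma}

\begin{proof}
Let $q=Q_s(z)\in\Omega_t(R)$ and $w=H_v(z)$, so that $\phi_sw=v_{\xi_0}(q)$. By \eqref{eq.z}, $w$ is close to $v$ when $t$ is large, and then $|z_{-w}(\xi)|\le R_0+1$. So there is $w'\in W^s(w)$ at bounded distance from $w$ whose backward endpoint is $\xi$. By Theorem~\ref{thm.lin}(2), the distance from $\phi_sw$ to $\phi_sw'$ is $O(\sigma(w,s))$. Since $\phi_sw'$ is a value of the Lipschitz field $v_\xi$, we get
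\[
|v_\xi(q)-v_{\xi_0}(q)|\lesssim\sigma(w,s)\lesssim\min\{e^{-cs},\sigma(w,t)\}.
\]
For $0\le r\le t$ the vectors $\phi_rw$ and $\phi_rv$ are within $O(e^{-c(t-r)})$ of each other. As $\chi$ is uniformly continuous, this gives $\sigma(w,t)\lesssim\sigma(t)^{1-\ep}$ and proves the first claim. The second follows from \eqref{eq.holder} and interpolation.
\end{proof}

\begin{lemma}\label{lem.transport}
Let $U$ be a smooth function on $X$ such that $\nabla U$ has bounded derivatives and decays. Put $G=\la v_{\xi_0},\nabla U\ra$.
\begin{enumerate}
\item If $G$ has order $1$, then $\nabla U$ has order $1$.
\item If $G$ has order $2$, there is a linear form $L$ on $E^u(v)$ such that for $|z|_T\le R$ and $T$ large,
\[
U(Q_\infty(z))-U(Q_\infty(0))=L(z)+O(\sigma(T)^{2-\ep}).
\]
If moreover $L=0$, then $\nabla U$ has order $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G$ has order $a$. For $|z|_T\le R$ and $0\le s\le\infty$ we have
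\begin{equation}\label{eq.int}
U(Q_s(z))-U(Q_s(0))=U(Q_0(z))-U(Q_0(0))+\int_0^s\big(G(Q_t(z))-G(Q_t(0))\big)\,dt.
\end{equation}
For every $t\ge0$, the $C^2$ norm of $G\circ\pi\circ H_{\phi_tv}$ on a ball of fixed radius is $O(\sigma(t)^{a-\ep})$; for $t\le t_0$ this is trivial. By \eqref{eq.order}, $U$ varies by $O(\sigma(T)^{a-\ep})$ along each ray $\{Q_s(z):s\ge T-R\}$.

For (1), take $s=T$ in \eqref{eq.int}. By \eqref{eq.z}, the right-hand side is
\[
O\Big(|z|_0+\int_0^T\sigma(t)^{1-\ep}|z|_t\,dt\Big)=O\big((1+T)\sigma(T)^{1-\ep}\big).
\]
The factor $1+T$ is absorbed by changing $\ep$. So the oscillation of $U$ on $\Omega_T(R)$ is $O(\sigma(T)^{1-\ep})$, and interpolation gives the claim.

For (2), define
\begin{equation}\label{eq.L}
L(z)=D(U\circ Q_0)(0)z+\int_0^\infty D(G\circ Q_t)(0)z\,dt.
\end{equation}
The integrand is $O(\sigma(t)^{2-\ep}|z|_t)=O(\sigma(t)^{2-\ep-\kappa}|z|_0)$, so the integral converges because $\kappa<2$. We now compare \eqref{eq.L} with \eqref{eq.int} for $s=\infty$.
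\begin{itemize}
\item The terms outside the integrals differ by $O(|z|_0^2)=O(\sigma(T)^2)$.
\item For $t\le T$, Taylor's formula and \eqref{eq.z} show that the integrands differ by
\[
O(\sigma(t)^{2-\ep}|z|_t^2)=O(\sigma(T)^{2-\ep}).
\]
\item The part $t\ge T$ of \eqref{eq.int} is $O(\sigma(T)^{2-\ep})$ by \eqref{eq.order}.
\item For $t\ge T$ the integrand of \eqref{eq.L} is $O\big(\sigma(T)^{2-\ep}(\sigma(t)/\sigma(T))^{2-\ep-\kappa}\big)$, so its integral is also $O(\sigma(T)^{2-\ep})$.
\end{itemize}
This proves the expansion. If $L=0$, it shows that $U-U(\eta_0)=O(\sigma(T)^{2-\ep})$ on $\Omega_T(R)$, and we conclude by interpolation.
\end{proof}

Two remarks will be used repeatedly. By \eqref{eq.z}, the set $\{|z|_T\le1\}$ contains a ball of radius $c\,\sigma(T)^\kappa$, and $\kappa<2-\ep$ for small $\ep$. Therefore:
\begin{equation}\label{eq.test}
\text{a linear form that is } O(\sigma(T)^{2-\ep}) \text{ on } \{|z|_T\le1\} \text{ for all large } T \text{ is zero.}
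\end{equation}
Also, for small $z$ we may choose $T$ with $|z|_T=1$, and then $\sigma(T)^{2-\ep}=o(|z|_0)$. So the form $L$ in Lemma~\ref{lem.transport} is the derivative at $\eta_0$ of the boundary values of $U$, in the affine space $\A(\xi_0)$.

\subsection{The cross ratio of lengths}
A pair of cycles $(\mu,\nu)$ is \emph{$R$-adapted to $(v,T)$} if $\|\mu\|,\|\nu\|\le R$, $|z_{-v}|\le R$ on $\supp\mu$, and $|z_{\phi_Tv}|\le R$ on $\supp\nu$. For $T$ large in terms of $R$ the two supports are disjoint. In that case $(\nu,\mu)$ is $R$-adapted to $(-\phi_Tv,T)$, and the reversed gauge takes the same value $\sigma(v,T)$ there.

\begin{proposition}\label{prop.B}
There is a continuous $\G$-invariant family of non-degenerate bilinear forms
\[
\la\cdot,\cdot\ra_{\xi,\eta}:V(\eta)\times V(\xi)\to\R\qquad(\xi\ne\eta),
\]
satisfying $\la u,w\ra_{\xi,\eta}=\la w,u\ra_{\eta,\xi}$, with the following property. If $(\mu,\nu)$ is $R$-adapted to $(v,T)$, with $T$ large and $(\xi,\eta)=(v^-,v^+)$, then
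\begin{equation}\label{eq.B}
B(\mu,\nu)=\la x^\eta(\mu),x^\xi(\nu)\ra_{\xi,\eta}+O(\sigma(v,T)^{2-\ep}).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Existence.} Take $U=b_\mu=\int b_\zeta\,d\mu(\zeta)$. Since $\mu$ has mass zero and the $v_\zeta$ are unit vectors,
\[
\la v_{\xi_0},\nabla b_\mu\ra=-\tfrac12\int|v_\zeta-v_{\xi_0}|^2\,d\mu(\zeta).
\]
This has order $2$ by Lemma~\ref{lem.angle}. So Lemma~\ref{lem.transport} gives
\[
B(\mu,\nu)=L_\mu(x^{\xi_0}(\nu))+O(\sigma(T)^{2-\ep}),
\]
where $L_\mu$ is the derivative of $b_\mu$ at $\eta_0$ in $\A(\xi_0)$.

Apply the same statement to $(\nu,\mu)$ and the reversed geodesic. Since $B$ is symmetric, we find that $B(\mu,\nu)=O(\sigma(T)^{2-\ep})$ whenever $x^{\eta_0}(\mu)=0$. By \eqref{eq.test}, $L_\mu=0$ in that case. Hence $L_\mu=\la x^{\eta_0}(\mu),\cdot\ra_{\xi_0,\eta_0}$ for a unique bilinear form.

Being a derivative, this form does not depend on $\sigma$ or on the position of $v$ along its geodesic, and it is $\G$-invariant. It is continuous because \eqref{eq.L} converges uniformly. Comparing \eqref{eq.B} for the two orientations and using \eqref{eq.test} gives its symmetry.

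\textbf{Non-degeneracy.} Let $x\in E^u(-v)=V(\eta_0)$ be small and non-zero, say $x=z_{-v}(\xi)$. Put $p=\pi v$ and $\vartheta=|v_\xi(p)-v|>0$. Let $\eta$ be the forward endpoint of $v_\xi(p)$ and let $y=z_v(\eta)$. By the local product structure, $|x|,|y|\lesssim\vartheta$.

Normalize all Busemann functions to vanish at $p$. Then $b_\xi+b_\eta$ and $b_{\xi_0}+b_{\eta_0}$ have minimum $0$. The functions $b_\xi+b_{\eta_0}$ and $b_{\xi_0}+b_\eta$ have bounded Hessians and gradients of norm $\vartheta$ at $p$, so their minima are at most $-c\vartheta^2$. By \eqref{eq.Bmin},
\[
B(\delta_\xi-\delta_{\xi_0},\delta_\eta-\delta_{\eta_0})\ge2c\vartheta^2.
\]
Choose $s,t>0$ with $|z_{-\phi_{-s}v}(\xi)|=|z_{\phi_tv}(\eta)|=1$. These two cycles are $2$-adapted to $(\phi_{-s}v,s+t)$. By \eqref{eq.gauge} we have $\sigma(\phi_{-s}v,s+t)^\kappa\lesssim|x||y|\lesssim\vartheta^2$. The error in \eqref{eq.B} is therefore $o(\vartheta^2)$ as $x\to0$. So $\la x,y\ra_{\xi_0,\eta_0}>0$ for every small $x\ne0$.
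\end{proof}

For $\xi,\xi'\ne\eta$ we define the \emph{holonomy} $\Theta^\eta_{\xi,\xi'}:V(\xi)\to V(\xi')$ by
\[
\la u,\Theta^\eta_{\xi,\xi'}w\ra_{\xi',\eta}=\la u,w\ra_{\xi,\eta}\qquad\text{for all }u\in V(\eta).
\]
Holonomies are continuous and equivariant, and $\Theta^\eta_{\xi',\xi''}\Theta^\eta_{\xi,\xi'}=\Theta^\eta_{\xi,\xi''}$.

\begin{corollary}\label{cor.trans}
Fix $v$ with $(v^-,v^+)=(\xi,\eta)$ and fix $\xi'\ne\eta$. For cycles $\nu$ with $\|\nu\|\le R$ and $|z_{\phi_Tv}|\le R$ on $\supp\nu$,
\begin{equation}\label{eq.trans}
x^{\xi'}(\nu)=\Theta^\eta_{\xi,\xi'}\,x^\xi(\nu)+O(\sigma(v,T)^{2-\ep}),
\end{equation}
where the constant may depend on $v$ and $\xi'$. In particular the transition map from $\A(\xi)$ to $\A(\xi')$ is $C^1$, and its derivative at $\eta$ is $\Theta^\eta_{\xi,\xi'}$.
\end{corollary}

\begin{proof}
Let $v'\in W^s(v)$ have backward endpoint $\xi'$. As $\phi_Tv'$ approaches $\phi_Tv$, we have $\sigma(v',T)\lesssim\sigma(v,T)^{1-\ep}$, and $|z_{\phi_Tv'}|\le R+1$ on $\supp\nu$ for large $T$. Apply \eqref{eq.B} to both $v$ and $v'$, with finitely many cycles $\mu$ such that the $x^\eta(\mu)$ span $V(\eta)$. Subtracting gives \eqref{eq.trans}. The last statement follows as in the remark after \eqref{eq.test}.
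\end{proof}

\subsection{The cross ratio of the Jacobian}
In general $B^J$ is only H\"older continuous. It becomes differentiable in the second variable when the first cycle has no linear part.

\begin{proposition}\label{prop.J}
For every $\eta\in\dG$ and every cycle $\mu$ in $\A(\eta)$ with $x^\eta(\mu)=0$, there is a vector $a^\eta(\mu)\in V(\eta)$ with the following property. If $(\mu,\nu)$ is $R$-adapted to $(v,T)$, with $T$ large and $(v^-,v^+)=(\xi,\eta)$, then
\begin{equation}\label{eq.J}
B^J(\mu,\nu)=\la a^\eta(\mu),x^\xi(\nu)\ra_{\xi,\eta}+O(\sigma(v,T)^{2-\ep}).
\end{equation}
The vector $a^\eta(\mu)$ is linear in $\mu$ and $\G$-equivariant.
\end{proposition}

\begin{proof}
For $\zeta\in\supp\mu$ put $u_\zeta=b_\zeta-b_{\xi_0}$ and $w_\zeta=h_\zeta-h_{\xi_0}$. Since $v_{\xi_0}=v_\zeta-\nabla u_\zeta$, equation \eqref{eq.transJ} gives
\begin{equation}\label{eq.w}
\la v_{\xi_0},\nabla w_\zeta\ra=\Delta u_\zeta-\la\nabla u_\zeta,\nabla h_{\xi_0}\ra-\la\nabla u_\zeta,\nabla w_\zeta\ra.
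\end{equation}
By Lemma~\ref{lem.angle}, the right-hand side has order $1$ and $\nabla w_\zeta$ decays. So $\nabla w_\zeta$ has order $1$ by Lemma~\ref{lem.transport}(1).

Integrating \eqref{eq.w} against $\mu$ gives
\[
\la v_{\xi_0},\nabla h_\mu\ra=\Delta b_\mu-\la\nabla b_\mu,\nabla h_{\xi_0}\ra-\int\la\nabla u_\zeta,\nabla w_\zeta\ra\,d\mu(\zeta).
\]
The last term has order $2$. Since $x^\eta(\mu)=0$, we have $L_\mu=0$ by Proposition~\ref{prop.B}. Hence $\nabla b_\mu$ has order $2$ by Lemma~\ref{lem.transport}(2), and so the whole right-hand side has order $2$.

Lemma~\ref{lem.transport}(2) for $U=h_\mu$ and the non-degeneracy of the pairing now give \eqref{eq.J}. The form $\la a^\eta(\mu),\cdot\ra_{\xi,\eta}$ is the derivative of $h_\mu$ at $\eta$ in $\A(\xi)$. This shows that $a^\eta(\mu)$ is linear and equivariant. By Corollary~\ref{cor.trans} and the chain rule, it does not depend on $\xi$.
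\end{proof}

\subsection{A formulation independent of the metric}
To compare several manifolds we restate these estimates in terms of $\G$. Fix a Cayley graph of $\G$, with word length $|g|$, and a metric $d$ on $\dG$.

\begin{definition}
A tuple $(\xi,\eta,g,\mu,\nu)$ is \emph{$R$-admissible} if:
\begin{enumerate}
\item some geodesic of the Cayley graph from $\xi$ to $\eta$ passes within $R$ of the identity and later within $R$ of $g$; and,
\item $\|\mu\|,\|\nu\|\le R$, $d(\supp\mu,\eta)\ge1/R$, and $d(g^{-1}\supp\nu,g^{-1}\xi)\ge1/R$.
\end{enumerate}
\end{definition}

Let $\cn=\cn(g,\xi)$ be the minimum of $|gw|$ over unit vectors $w\in V(g^{-1}\xi)$. We write $o(\cn)$ for a quantity whose ratio to $\cn$ tends to zero as $|g|\to\infty$, uniformly over $R$-admissible tuples for each fixed $R$. The meaning of this symbol depends only on the isomorphism class of the equivariant bundle $V$.

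Given an admissible tuple, let $v$ be the vector on the geodesic of $X$ from $\xi$ to $\eta$ that is closest to $o$. Let $\phi_Tv$ be the one closest to $go$. By the Morse lemma and compactness, $T\asymp|g|$ for large $|g|$, and $(\mu,\nu)$ is $R'$-adapted to $(v,T)$ for some $R'=R'(R)$. Up to uniformly bounded identifications, the map $g:V(g^{-1}\xi)\to V(\xi)$ is $D\phi_{-T}$ on $E^u(\phi_Tv)$. So $\cn\gtrsim\sigma(v,T)^\kappa$, and we conclude that
\begin{equation}\label{eq.om}
\text{the errors in \eqref{eq.B} and \eqref{eq.J} are } o(\cn).
\end{equation}

The \emph{reverse} of an admissible tuple is $(g^{-1}\eta,g^{-1}\xi,g^{-1},g^{-1}\nu,g^{-1}\mu)$. It is again admissible. By invariance of the pairing, $g^{-1}$ on $V(\eta)$ is the transpose of $g$ on $V(g^{-1}\xi)$. So the two tuples have comparable values of $\cn$.

\begin{lemma}\label{lem.vanish}
Let $\beta$ and $\rho$ be as in Lemma~\ref{lem.locconst}. Suppose that for each fixed $\xi,\eta,\mu$ we have $\beta(\mu,\nu)=o(\cn)$ on admissible tuples. Then $\rho=0$.
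\end{lemma}

\begin{proof}
Fix $\mu$, a point $\eta\notin\supp\mu$, and $v$ with $(v^-,v^+)=(\xi,\eta)$. For $\eta'$ close to $\eta$ choose $T$ with $|z_{\phi_Tv}(\eta')|=1$, and $g$ with $go$ at bounded distance from $\pi\phi_Tv$. Put $\nu=\delta_{\eta'}-\delta_\eta$. Then $(\xi,\eta,g,\mu,\nu)$ is $R$-admissible with $R$ independent of $\eta'$, and $|x^\xi(\nu)|\gtrsim\cn$.

Hence $\eta'\mapsto\beta(\mu,\delta_{\eta'}-\delta_\eta)$ has zero derivative at $\eta$ in the chart $\A(\xi)$. As $\eta$ is arbitrary, this function is locally constant off $\supp\mu$, and Lemma~\ref{lem.locconst} applies.
\end{proof}

\section{Irreducibility of the holonomies}\label{sec.irr}

The next lemma is where the topology of the boundary enters.

\begin{lemma}\label{lem.irr}
Let $\xi\ne\xi'$, and let $S\subset V(\xi)$ and $S'\subset V(\xi')$ be subspaces with $\Theta^\eta_{\xi,\xi'}S=S'$ for all $\eta\ne\xi,\xi'$. Then $S=0$ or $S=V(\xi)$.
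\end{lemma}

\begin{proof}
Suppose that $r=\dim S$ satisfies $0<r<m$. Choose an affine subspace $A\subset\A(\xi)$ with direction $S$ that misses the point $\xi'$. By Corollary~\ref{cor.trans}, $A$ lies in an affine subspace $A'\subset\A(\xi')$ with direction $S'$. The closure of $A$ in $\dG$ is the $r$-sphere $A\cup\{\xi\}$. It misses $\xi'$, so it also lies in $A'$. But an $r$-sphere does not embed in $\R^r$.
\end{proof}

Fix $\g\ne1$. For $g\in\G$ we have $g\g^-\ne\g^+$, so we can define
\[
N_g=g^{-1}\circ\Theta^{\g^+}_{\g^-,\,g\g^-}\in\mathrm{GL}(V(\g^-)).
\]

\begin{proposition}\label{prop.irr}
The operators $N_g$, $g\in\G$, act irreducibly on $V(\g^-)$.
\end{proposition}

\begin{proof}
Let $S$ be an invariant subspace. Then $\Theta^{\g^+}_{\g^-,g\g^-}S=gS$ for all $g$. Composing two such maps and translating by $\G$, we get $\Theta^\eta_{\g^-,g\g^-}S=gS$ for every $\eta\in\G\g^+$. By continuity this holds for all $\eta\ne\g^-,g\g^-$. Now apply Lemma~\ref{lem.irr} to any $g$ with $g\g^-\ne\g^-$.
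\end{proof}

We also need a version of Schur's lemma. We call $M$ \emph{exceptional} if it has dimension $3$ and constant curvature.

\begin{proposition}\label{prop.schur}
Suppose that $M$ is not exceptional. Let $P(\xi)\in\mathrm{End}\,V(\xi)$ be a $\G$-equivariant family, let $s\in\{1,-1\}$, and assume that
\[
\la P(\eta)u,w\ra_{\xi,\eta}=s\,\la u,P(\xi)w\ra_{\xi,\eta}\qquad\text{for all }\xi\ne\eta,\ u\in V(\eta),\ w\in V(\xi).
\]
Then $P$ is a constant multiple of the identity.
\end{proposition}

\begin{proof}
Using the identity for $(\xi,\eta)$ and for $(\xi',\eta)$ gives $P(\xi')\Theta^\eta_{\xi,\xi'}=\Theta^\eta_{\xi,\xi'}P(\xi)$. So $P$ is continuous and has constant characteristic polynomial. Let $q$ be an irreducible real factor of this polynomial. The non-zero spaces $\ker q(P(\xi))$ are preserved by the holonomies, so $q(P)=0$ by Lemma~\ref{lem.irr}. If $q$ has degree one we are done.

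Otherwise some real combination of $P$ and the identity is a continuous invariant complex structure on $V$ that commutes with the holonomies. By Corollary~\ref{cor.trans}, the charts $\A(\xi)$ then form a holomorphic atlas on $\dG$. A complex affine coordinate on $\A(\xi)$ is holomorphic and unbounded on a punctured neighbourhood of $\xi$. By Hartogs' theorem this forces $m=2$.

So $E^u$ carries a continuous invariant conformal structure, and the geodesic flow is uniformly quasiconformal. By a theorem of Yue \cite{Yue} (see also \cite{Sad}), a closed negatively curved manifold of dimension at least $3$ with this property has constant curvature. Then $M$ is exceptional, contrary to our assumption.
\end{proof}

\section{Proof of the main results}\label{sec.proof}

Let $M_1,\dots,M_k$ be as in Theorem~\ref{thm.main}. They all have the boundary $\dG$, and hence the same dimension $m+1$. We use the index $i$ for the objects $V_i$, $x_i$, $\Theta_i$, $B_i$, $\la\cdot,\cdot\ra^i$ attached to $M_i$. Suppose for contradiction that
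\[
c_1\ell_1+\dots+c_k\ell_k=0,
\]
where after discarding some manifolds we may assume that all $c_i\neq0$. By \eqref{eq.cr1}, $\sum_ic_iB_i=0$.

\subsection{From lengths to affine coordinates}
For $I\subset\{1,\dots,k\}$ and $\xi\in\dG$ put
\[
Z_I(\xi)=\{(x_i^\xi(\nu))_{i\in I}:\nu\text{ a cycle in }\dG\setminus\{\xi\}\}\subset\bigoplus_{i\in I}V_i(\xi).
\]
This is a linear subspace. Its dimension is $\G$-invariant and lower semicontinuous in $\xi$, so it is constant by minimality. Thus $Z_I$ is a continuous equivariant subbundle. We say that $I$ is \emph{free} if $Z_I=\bigoplus_{i\in I}V_i$. Singletons are free. We write $Z$ for $Z_{\{1,\dots,k\}}$.

\begin{proposition}\label{prop.goursat}
There are a set $I$ with $|I|\ge2$, all of whose proper subsets are free, and continuous equivariant identifications of the bundles $V_i$, $i\in I$, with a single bundle $V$, such that:
\begin{enumerate}
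\item $Z_I=\{(w_i)_{i\in I}:\sum_iw_i=0\}$; and,
\item the holonomies $\Theta_i$, $i\in I$, all coincide.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\g\ne1$ and let $\Lambda_i$ be its action on $V_i(\g^-)$, a linear contraction. Put $\Lambda=\bigoplus_i\Lambda_i$ and let $\lambda$ be its spectral radius. After reordering, $\lambda$ is the spectral radius of $\Lambda_1$. Since $M_1$ is bunched, all eigenvalues of $\Lambda_1$ have modulus greater than $\lambda^2$. Choose $\tau>\lambda^2$ that is smaller than all these moduli and is not the modulus of an eigenvalue of $\Lambda$.

Let $\Pi$ be the spectral projection of $\Lambda$ for the eigenvalues of modulus greater than $\tau$. Put
\[
W_i=\Pi V_i(\g^-),\qquad Y=\Pi Z(\g^-).
\]
Then $W_1=V_1(\g^-)$. Also $Y\subset Z(\g^-)$, because $Z(\g^-)$ is $\Lambda$-invariant. For any linear map $F$ and vector $z$,
\begin{equation}\label{eq.rec}
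F(\Lambda^nz)=O(\tau^n)\quad\Longrightarrow\quad F(\Pi z)=0.
\end{equation}
Indeed $F(\Lambda^n\Pi z)$ is then $O(\tau^n)$ too. It satisfies a linear recurrence all of whose roots have modulus greater than $\tau$, so it vanishes for all $n\ge0$.

For each $i$, let $v_i$ be tangent to the axis of $\g$ in the universal cover of $M_i$. By Lemma~\ref{lem.gauge} we can choose a gauge and an $\ep$ with $\sigma_i(v_i,n\ell_i(\g))^{2-\ep}\le\tau^n$. Let $\nu$ be a cycle in $\dG\setminus\{\g^-\}$ and put $z=(x_i^{\g^-}(\nu))_i$. We apply the expansions of Section~\ref{sec.exp} to $\g^n\nu$, whose coordinates are $\Lambda^nz$.

\textbf{Claim 1.} $Y$ does not contain $W_1$.

For a cycle $\mu$ in $\dG\setminus\{\g^+\}$, \eqref{eq.B} gives
\[
0=\sum_ic_iB_i(\mu,\g^n\nu)=\sum_ic_i\la x_i^{\g^+}(\mu),\Lambda_i^nz_i\ra^i_{\g^-,\g^+}+O(\tau^n).
\]
By \eqref{eq.rec}, the linear form $\sum_ic_i\la x_i^{\g^+}(\mu),\cdot\ra^i_{\g^-,\g^+}$ vanishes on $Y$. If $x_1^{\g^+}(\mu)\ne0$, it does not vanish on $W_1$, by non-degeneracy.

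\textbf{Claim 2.} Let $g\in\G$ and $\Theta=\bigoplus_i(\Theta_i)^{\g^+}_{\g^-,g\g^-}$. Then $\Theta Y\subset Z(g\g^-)$.

By \eqref{eq.trans}, $\Theta\Lambda^nz$ is within $O(\tau^n)$ of the vector $(x_i^{g\g^-}(\g^n\nu))_i$, which lies in $Z(g\g^-)$. Apply \eqref{eq.rec}, with $F$ the map $\Theta$ followed by the quotient by $Z(g\g^-)$.

\smallskip
We regard each $W_i$ as a module over the free real algebra on symbols indexed by $\G$, where the symbol $g$ acts by $\Pi N_g$. Since $Z(g\g^-)=gZ(\g^-)$, Claim 2 shows that $Y$ is a submodule of $\bigoplus_iW_i$. By Proposition~\ref{prop.irr}, $W_1$ is irreducible of dimension $m$.

Let $K$ be the set of indices $i$ with $W_i\cong W_1$. Let $W_K$ be the sum of these modules, and $W'$ the sum of the others. Since $\dim W_i\le m$ for every $i$, no composition factor of $W'$ is isomorphic to $W_1$. By Goursat's lemma,
\[
\mathrm{pr}_{W_K}(Y)/(Y\cap W_K)\cong\mathrm{pr}_{W'}(Y)/(Y\cap W').
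\]
The two sides have no composition factor in common, so both vanish. Thus $\mathrm{pr}_{W_K}(Y)\subset Y$, and Claim 1 shows that $\mathrm{pr}_{W_K}(Y)\ne W_K$. For $i\in K$ we have $W_i=V_i(\g^-)$, so $\mathrm{pr}_{W_K}(Y)=Z_K(\g^-)$. We conclude that $K$ is not free.

Let $I\subset K$ be a minimal subset that is not free, and put $V=(\bigoplus_{i\in I}V_i)/Z_I$. For $i\in I$ the natural map $V_i\to V$ is onto, because $I\setminus\{i\}$ is free. Over $\g^-$ it is a non-zero map of modules, since $Z_I(\g^-)$ is a projection of $Y$. Its source is irreducible, so it is injective over $\g^-$. As ranks are constant, it is an isomorphism of bundles. These identifications give (1).

By Claim 2, the sum of the maps $(\Theta_i)^{\g^+}_{\g^-,g\g^-}$, $i\in I$, sends $Z_I(\g^-)$ into $Z_I(g\g^-)$. In view of (1), this says that these maps are all equal. By composition and equivariance, $(\Theta_i)^\eta_{\xi,\xi'}$ is independent of $i\in I$ whenever $\xi,\xi'\in\G\g^-$ and $\eta\in\G\g^+$. Continuity gives (2).
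\end{proof}

\subsection{Comparing the expansions}
We relabel so that $I=\{1,\dots,r\}$, where $r\ge2$. By Mostow rigidity \cite{Mostow}, any two exceptional marked manifolds have proportional length spectra. So we may assume that $M_1$ is not exceptional. We write $\la\cdot,\cdot\ra$ for its pairing. We also abbreviate $x_i^\eta(\mu)$ to $x_i(\mu)$ and $x_i^\xi(\nu)$ to $x_i(\nu)$.

For $i\le r$, write $\la u,w\ra^i_{\xi,\eta}=\la Pu,w\ra_{\xi,\eta}$ with $P\in\mathrm{GL}(V(\eta))$. Since the holonomies coincide, $P=P(\eta)$ does not depend on $\xi$. It is equivariant, and the symmetry of both pairings gives $\la P(\eta)u,w\ra=\la u,P(\xi)w\ra$. By Proposition~\ref{prop.schur},
\begin{equation}\label{eq.p}
\la\cdot,\cdot\ra^i=p_i\la\cdot,\cdot\ra\qquad\text{for a constant }p_i\ne0.
\end{equation}

The manifolds $M_1,\dots,M_r$ have the same bundle $V$. So they have the same symbol $o(\cn)$, and by \eqref{eq.perJ} and \eqref{eq.cr1} they have \emph{the same} Jacobian cross ratio $B^J$. Proposition~\ref{prop.J}, together with \eqref{eq.om} and \eqref{eq.p}, gives for each $i\le r$:
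\begin{equation}\label{eq.key}
x_i(\mu)=0\quad\Longrightarrow\quad B^J(\mu,\nu)=\la a_i(\mu),x_i(\nu)\ra+o(\cn).
\end{equation}
Here $a_i(\mu)\in V(\eta)$ is linear in $\mu$, equivariant, and independent of $\xi$.

\begin{lemma}\label{lem.test}
Let $I'$ be a proper subset of $I$.
\begin{enumerate}
\item There is $R_0$ with the following property. For each $\zeta\in\dG$ and all vectors $w_i\in V(\zeta)$, $i\in I'$, of norm at most $1$, there is a cycle $\nu$ with $\|\nu\|\le R_0$, $d(\supp\nu,\zeta)\ge1/R_0$ and $x_i^\zeta(\nu)=w_i$ for $i\in I'$.
\item Fix $\xi\ne\eta$ and vectors $u_i\in V(\eta)$, $i\in I'$. If $\sum_{i\in I'}\la u_i,x_i(\nu)\ra=o(\cn)$ on admissible tuples with these endpoints, then every $u_i$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $I'$ is free, for each $\zeta$ the cycles on some finite subset of $\dG\setminus\{\zeta\}$ map onto $\bigoplus_{i\in I'}V(\zeta)$. The same finite set works for nearby points, so (1) follows by compactness.

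For (2), suppose that $u_i\ne0$ and choose a unit vector $w\in V(\xi)$ with $\la u_i,w\ra\ne0$. Let $g$ tend to $\eta$ along a geodesic from $\xi$ to $\eta$ in the Cayley graph. Apply (1) at $\zeta=g^{-1}\xi$, with $w_i=g^{-1}w/|g^{-1}w|$ and $w_j=0$ for $j\ne i$, and translate the resulting cycle by $g$. This gives admissible tuples for which the sum equals $\la u_i,w\ra/|g^{-1}w|$. Since $1/|g^{-1}w|\ge\cn$, the sum is not $o(\cn)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We derive a contradiction for each value of $r$.

\textbf{Case $r=2$.} Here $x_2=-x_1$. By \eqref{eq.B}, \eqref{eq.om} and \eqref{eq.p},
\[
B_2(\mu,\nu)=p_2\la x_1(\mu),x_1(\nu)\ra+o(\cn)=p_2B_1(\mu,\nu)+o(\cn).
\]
Lemma~\ref{lem.vanish} gives $\ell_2=p_2\ell_1$, contrary to the hypothesis.

In the remaining cases we show that $B^J(\mu,\nu)=o(\cn)$ for each fixed $\xi,\eta,\mu$. By Lemma~\ref{lem.vanish} this implies $\per_J=0$, which is absurd. Note first that for $r\ge3$ and $i\ne j$,
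\begin{equation}\label{eq.two}
x_i(\mu)=x_j(\mu)=0\quad\Longrightarrow\quad a_i(\mu)=0\ \text{ and }\ B^J(\mu,\nu)=o(\cn).
\end{equation}
This follows by comparing \eqref{eq.key} for $i$ and $j$ and applying Lemma~\ref{lem.test}(2) to $I'=\{i,j\}$.

\textbf{Case $r\ge4$.} The space $Z_I(\eta)$ is spanned by vectors with at most two non-zero components. So $\mu$ is a finite sum of cycles in $\dG\setminus\{\eta\}$, for each of which at least two of the $x_i$ vanish. We conclude by \eqref{eq.two}.

\textbf{Case $r=3$.} Here $x_1+x_2+x_3=0$, and $\{1,2\}$ is free. By \eqref{eq.two} and linearity, there are equivariant families $P(\eta),P'(\eta)\in\mathrm{End}\,V(\eta)$ such that
\[
a_1(\mu)=P(\eta)x_2(\mu)\ \text{ if }x_1(\mu)=0,\qquad a_2(\mu)=P'(\eta)x_1(\mu)\ \text{ if }x_2(\mu)=0.
\]
By Lemma~\ref{lem.test}(1), any $\mu$ can be written as $\mu_1+\mu_2$ with $x_1(\mu_1)=0$ and $x_2(\mu_2)=0$, with uniform control on admissibility. Hence, uniformly over admissible tuples,
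\[
B^J(\mu,\nu)=\la P(\eta)x_2(\mu),x_1(\nu)\ra+\la P'(\eta)x_1(\mu),x_2(\nu)\ra+o(\cn).
\]

We first use the third manifold. Given $u\in V(\eta)$, choose $\mu$ with $x_1(\mu)=u$ and $x_2(\mu)=-u$. Then $x_3(\mu)=0$, and \eqref{eq.key} gives
\[
B^J(\mu,\nu)=-\la a_3(\mu),x_1(\nu)+x_2(\nu)\ra+o(\cn).
\]
Comparing the two formulas with Lemma~\ref{lem.test}(2), we get $P(\eta)u=a_3(\mu)=-P'(\eta)u$. Therefore
\begin{equation}\label{eq.anti}
B^J(\mu,\nu)=\la P(\eta)x_2(\mu),x_1(\nu)\ra-\la P(\eta)x_1(\mu),x_2(\nu)\ra+o(\cn).
\end{equation}

Next we use the symmetry of $B^J$. Apply \eqref{eq.anti} to the reverse tuple and translate back by $g$. This gives
\[
B^J(\mu,\nu)=\la x_1(\mu),P(\xi)x_2(\nu)\ra-\la x_2(\mu),P(\xi)x_1(\nu)\ra+o(\cn).
\]
Choose $\mu$ with $x_1(\mu)=0$ and $x_2(\mu)=u$, and compare with \eqref{eq.anti}. We obtain
\[
\la P(\eta)u,x_1(\nu)\ra+\la u,P(\xi)x_1(\nu)\ra=o(\cn).
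\]
By Lemma~\ref{lem.test}(2), $\la P(\eta)u,w\ra=-\la u,P(\xi)w\ra$ for all $\xi\ne\eta$ and all $u,w$. Proposition~\ref{prop.schur} shows that $P$ is a constant scalar, and the sign forces this scalar to be zero. So $B^J(\mu,\nu)=o(\cn)$ by \eqref{eq.anti}. This completes the proof.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollaries~\ref{cor.benoist} and~\ref{cor.manhattan}]
If $\sum_ic_id_i$ is bounded, then evaluating it on powers of $\g$ gives $\sum_ic_i\ell_i=0$. So by Theorem~\ref{thm.main} the metrics $d_1,\dots,d_k$ are independent in the sense of \cite{CRS}. Corollary~\ref{cor.benoist}(1) and Corollary~\ref{cor.manhattan} are the conclusions of \cite[Theorems 1.3, 1.4, 1.11 and 1.12]{CRS} under that hypothesis.

If (2) fails, there are $c_i$, not all zero, such that $\sum_ic_i\ell_i$ takes integer values. By \eqref{eq.cr1} and continuity, $\sum_ic_iB_i(\delta_\xi-\delta_{\xi'},\delta_\eta-\delta_{\eta'})$ is always an integer, and hence locally constant. Lemma~\ref{lem.locconst} gives $\sum_ic_i\ell_i=0$, a contradiction.

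For (3), suppose that a non-zero polynomial vanishes on $\mathbf\Lambda(\G)$. Since $\mathbf\Lambda(\g^n)=n\mathbf\Lambda(\g)$ for $n\ge1$, its top homogeneous part vanishes on the translation cone. This contradicts (1).
\end{proof}

\section{Examples}\label{sec.ex}

\subsection{Pinched metrics}
If the curvatures of $M$ lie in $[-b^2,-a^2]$, Jacobi field comparison bounds the expression in Definition~\ref{def.bunched} by $Ce^{(b-2a)t}$. So Theorem~\ref{thm.main} applies to all strictly $1/4$-pinched metrics. These include a $C^2$-open neighbourhood of every hyperbolic metric. They also include the almost hyperbolic examples of Gromov and Thurston \cite{GT}, which carry no metric of constant curvature.

Within a conformal class, the hypothesis on proportionality can be replaced by a hypothesis on the metrics \cite{Katok}. Pairwise non-proportional bunched metrics in one conformal class have linearly independent marked length spectra.

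\subsection{Surfaces}
For a surface, $\ell_M$ is the intersection function of the Liouville current, and a current is determined by its intersection function \cite{Otal90}. Liouville currents are ergodic, so any two are proportional or mutually singular. This gives a second proof of Theorem~\ref{thm.main} when $m=1$.

\subsection{Failure outside the Riemannian setting}
Let $\G$ be free of rank two. Let $\ell_{s,t}$ be the length function of the rose whose petals have lengths $s$ and $t$. The functions $\ell_{1,1}$, $\ell_{1,2}$ and $\ell_{2,1}$ are pairwise non-proportional, but $\ell_{1,2}+\ell_{2,1}=3\ell_{1,1}$.

The theorem also fails for non-reversible Finsler metrics on closed manifolds. If $\omega$ is a small closed $1$-form that is not exact, then the length spectra of $|v|+\omega(v)$ and $|v|-\omega(v)$ add up to $2\ell_M$.

\section{Further directions}\label{sec.q}

The main question left open is the role of bunching.

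\begin{question}
Does Theorem~\ref{thm.main} hold for all closed negatively curved manifolds?
\end{question}

Without bunching, the quadratic errors in Section~\ref{sec.exp} can exceed the smallest linear terms, so higher jets of the horospheres must enter. Such jets are the main tool in the recent preprint \cite{OAI} on Katok's entropy conjecture, which makes no pinching assumption.

One can also replace lengths by other periods.

\begin{question}
Let $M_1,\dots,M_k$ be as in Theorem~\ref{thm.main}, and let $f_i\in C^\infty(SM_i)$ satisfy $\sum_i\per_{f_i}=0$. Must each $\per_{f_i}$ be a homomorphism $\G\to\R$?
\end{question}

Benoist's theorem concerns the whole Jordan projection, which suggests the following.

\begin{question}
For which manifolds are the length and the positive Lyapunov exponents of closed geodesics, each multiplied by the length, linearly independent functions on $\G$?
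\end{question}

\end{document}
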